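\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\eps{{\varepsilon}}
\def\p{{\bf p}}
\def\q{{\bf q}}
\def\B{{\mathcal B}}
\def\V{{\mathcal V}}
\def\ii{{\mathrm i}}
\DeclareMathOperator{\td}{td}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Dense frameworks are covered by rigid parts and crosses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raz and Solymosi proved that a planar framework with $n$ vertices, no three of them collinear, and $Cn^{3/2}\log n$ edges has a rigid subframework on at least three vertices. We remove the general position assumption and determine how large the rigid subframework must be. We show that all but $O(n^{4/3+\eps})$ edges of {\it any} planar framework can be covered by subframeworks that are either rigid or bipartite between two perpendicular lines, with each vertex used at most twice. The exponent $4/3$ in this statement is best possible.

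In particular, if the average degree $d$ is at least $n^{1/3+\eps}$ and no vertex has more than $d/3$ collinear neighbors, then some rigid subframework has average degree at least $(1/2-o(1))d$. The constant $1/2$ is also best possible. The proof applies polynomial partitioning to the derivatives of a motion, and controls the exceptional cases through the branch points of the motion.
\end{abstract}

\section{Introduction}
A {\it framework} $(G,\p)$ consists of a graph $G$ and an injective map $\p$ from its vertices to $\R^2$. It is {\it rigid} if every embedding that is close enough to $\p$ and has the same edge lengths is congruent to $\p$. A {\it subframework} is a subgraph of $G$, together with the restriction of $\p$.

Raz and Solymosi~\cite{RS} showed that, if no three vertices are collinear, then $Cn^{3/2}\log n$ edges force a rigid subframework with at least three vertices. They also gave an embedding of the hypercube, with $\frac12n\log_2 n$ edges, that has no such subframework. Motivated by the unit distance problem, Pach, Raz and Solymosi~\cite{PRS} considered a general position condition on the neighbors of each vertex, and conjectured that an order of $n^{7/6}$ edges suffices.

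Collinear vertices are a real obstruction. Dixon~\cite{Dix} observed that a bipartite framework flexes when its two classes lie on two perpendicular lines, since the distance between $(\sqrt{a+t},0)$ and $(0,\sqrt{b-t})$ does not depend on $t$. We call a bipartite framework placed in this way a {\it cross}. Among complete bipartite frameworks with large classes, only crosses are flexible; see Maehara and Tokushige~\cite{MT} and Kovalev and Orevkov~\cite{KO}. This leaves two questions. Are crosses also the only obstruction in much sparser graphs? And how much of a dense framework has to be rigid?

\paragraph{Our results.}
We answer both questions with a covering theorem. A {\it part} of a framework is a subframework that is rigid or is a cross.

\begin{thm}\label{main}
There are constants $C_0$ and $C_\eps$, for $\eps>0$, such that every framework with $n$ vertices in $\R^2$ has the following properties.

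\noindent
(a) There is a family of parts, with each vertex in at most two of them, that covers all but at most $C_\eps n^{4/3+\eps}$ edges.

\noindent
(b) There is a family of vertex-disjoint parts that covers all but at most $C_0n^{3/2}$ edges.
\end{thm}

\begin{cor}\label{cor:large}
Suppose that a framework has $n$ vertices and average degree $d$, and that no vertex has more than $s$ neighbors on a line. Put
$$
d^*=\max\left\{\tfrac12 d-C_\eps n^{1/3+\eps},\ d-2C_0n^{1/2}\right\}.
$$
If $d^*>s$, then there is a rigid subframework with average degree at least $d^*$, and hence with more than $d^*$ vertices.
\end{cor}

The case $s=2$ contains the theorem of~\cite{RS}. Under the hypotheses of that theorem, the rigid subframework that we obtain has $(1-o(1))d$ vertices or more, instead of three. The next theorem shows that our bounds are tight.

\begin{thm}\label{main2}
Let $r\ge1$ and $k\ge3$.

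\noindent
(a) There is an $r(k-1)$-regular framework with $k^r$ vertices, no three of them collinear, in which every rigid subframework has at most $k$ vertices.

\noindent
(b) There is an $rk$-regular framework with $(2k)^r$ vertices, at most $k$ of them on any line, in which every rigid subframework has at most two vertices.
\end{thm}

In Theorem~\ref{main2}(a) every part has maximum degree at most $k-1$. A family of parts that uses each vertex at most $r-1$ times therefore misses at least $\frac12(n^{1/r}-1)n$ edges. Taking $r=3$ and $r=2$, we see that both exponents in Theorem~\ref{main} are optimal. Theorem~\ref{main2}(b), with $r=2$, shows that a quantitative bound on collinear neighbors is needed, here and in the conjecture of~\cite{PRS}. It is not enough that the neighbors of each vertex are not {\it all} on one line.

For $k,s\ge2$, let ${\rm ex}(n,k,s)$ be the maximum number of edges of an $n$-vertex framework that has at most $s$ vertices on any line and no rigid subframework with more than $k$ vertices. The two theorems determine this function asymptotically in a wide range.

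\begin{cor}\label{cor:ex}
Fix $\eps>0$ and put $q=\max\{k,s\}$. As $n\to\infty$,
$$
{\rm ex}(n,k,s)=
\begin{cases}
(1+o(1))\,qn,&\text{if } q\ge n^{1/3+\eps}\text{ and } q=o(n^{1/2}),\\
(\frac12+o(1))\,qn,&\text{if } q/n^{1/2}\to\infty\text{ and } q=o(n).
\end{cases}
$$
\end{cor}

We do not know whether the factor $n^\eps$ in Theorem~\ref{main}(a) is needed. We also do not determine the order of ${\rm ex}(n,2,2)$, and we do not reach the exponent $7/6$ proposed in~\cite{PRS}.

Section~\ref{sec:motions} represents a motion by a point set over a differential field. Section~\ref{sec:branch} proves two dimension inequalities for such points. Sections~\ref{sec:partition} and~\ref{sec:count} turn them into counting bounds. Theorem~\ref{main} is proved in Section~\ref{sec:proofmain}, and Theorem~\ref{main2} in Section~\ref{sec:products}.

\section{Motions, bodies and rails}\label{sec:motions}
Let $K$ be the field of real Puiseux series in $t$. It is real closed, and its derivation $f'=df/dt$ has field of constants $\R$. For a vector $x=(x_1,x_2)$ over any field, we write $|x|^2=x_1^2+x_2^2$ and $x^\perp=(-x_2,x_1)$. Two points $u,v\in K^2$ are {\it at constant distance} if $|u-v|^2\in\R$.

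Suppose that $(G,\p)$ is not rigid. By the curve selection lemma~\cite[Proposition 8.1.13]{BCR}, there is an analytic path of embeddings, starting at $\p$, along which all edge lengths are constant but some other distance is not. We call this path a {\it motion}, and use it to regard the vertices as distinct points of $K^2$.

Let $o,\xi\in K^2$ with $|\xi|^2=1$, and let $g\in K\setminus\R$. The {\it body} defined by $(o,\xi)$ and the {\it rail} defined by $(o,\xi,g)$ are, respectively,
$$
\{o+a\xi+b\xi^\perp\mid a,b\in\R\}
\qquad\text{and}\qquad
\{o+\eta\xi\mid \eta\in K,\ \eta^2+g\in\R\}.
$$
A body is a plane that moves rigidly. If we identify $K^2$ with $K[\ii]$, it is the set $o+\C\xi$. A rail is one of the two lines of a moving Dixon mechanism. Two rails are considered equal if they have the same $o$, $\pm\xi$ and $g'$. These data are determined by $o$ and one point of the rail, so distinct rails through a point have distinct centers $o$.

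Bodies and rails are called {\it blocks}. Each block $B$ has a {\it partner} $B^*$. A body is its own partner, and the partner of the rail $(o,\xi,g)$ is the rail $(o,\xi^\perp,-g)$, which is disjoint from it. Note that $B^{**}=B$.

\begin{lem}\label{lem:blocks}
(a) Two distinct blocks have at most two common points.

\noindent
(b) A point at constant distance from two distinct points of a body lies in that body.

\noindent
(c) If $u_1,\ldots,u_m$ lie on a line of $K^2$ and are at constant distance from $v$, then there is a block $B$ with $u_1,\ldots,u_m\in B$ and $v\in B^*$.
\end{lem}
\begin{proof}
(a) Two points lie in at most one body. If two points $o+\eta_1\xi$, $o+\eta_2\xi$ of a rail lie in a body, then $\eta_1-\eta_2\neq0$ and $\eta_1^2-\eta_2^2$ are real. Then $\eta_1$ and $g$ are real, which is excluded. Finally, two rails with two common points lie on the same line, so we can write them as $(o,\xi,g)$ and $(o+b\xi,\xi,h)$. A common point $o+\eta\xi$ satisfies $2\eta\eta'=-g'$ and $2(\eta-b)(\eta'-b')=-h'$, and hence
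$$
(\eta-b)(g'+2b'\eta)=h'\eta .
$$
This equation has degree at most two in $\eta$. It is trivial only if $b=0$ and $g'=h'$.

(b) Write the point as $o+a\xi+b\xi^\perp$, with $a,b\in K$. Then $(a,b)$ lies on two real circles with distinct centers. So $a$ and $b$ are algebraic over $\R$, and hence real.

(c) Let $\xi$ be a unit vector along the line, and let $o$ be the projection of $v$ to the line. Then $v=o+\zeta\xi^\perp$ and $u_i=o+\eta_i\xi$, with $\eta_i^2+\zeta^2\in\R$. Take the body $(o,\xi)$ if $\zeta\in\R$, and the rail $(o,\xi,\zeta^2)$ otherwise.
\end{proof}

We call distinct blocks through a common point {\it independent} if the vectors $\xi\in K[\ii]$ of the bodies among them are linearly independent over $\C$. The use of a valuation in the next proof follows Grasegger, Legersk\'y and Schicho~\cite{GLS}.

\begin{lem}\label{lem:indep}
Put $J_3=3$, and $J_r=r+2^r$ for $r\ge4$. Among any $J_r$ distinct blocks through a point, some $r$ are independent.
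\end{lem}
\begin{proof}
It suffices to show that a set $X$ of pairwise non-proportional unit vectors, spanning a $\C$-space of dimension $m$, has at most $2^{m-1}$ elements. This is clear for $m=1$. For $m\ge2$, take distinct $\xi_1,\xi_2\in X$. Their ratio is transcendental over $\C$, so there is a valuation $\nu$ of $K[\ii]$, trivial on $\C$, with $\nu(\xi_1)>\nu(\xi_2)$. The span of the vectors with $\nu(\xi)\ge\nu(\xi_1)$ does not contain $\xi_2$. The remaining vectors have conjugates $\bar\xi=1/\xi$ with $\nu(\bar\xi)>\nu(\bar\xi_1)$, so their span does not contain $\xi_1$. Now apply induction to both subsets.
\end{proof}

\section{Branch points of motions}\label{sec:branch}
In this section all fields lie in an algebraically closed differential field $\Omega$ of characteristic zero, which we enlarge when convenient. An element $c$ is {\it constant} if $c'=0$. See Kolchin~\cite{Kol} for the basic facts of differential algebra.

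Fix a differential subfield $F$. For a tuple $x$, let $F\langle x\rangle$ be the field generated over $F$ by $x$ and its derivatives, and let $F_x$ be its algebraic closure. We write $\td$ for transcendence degree, and put
$$
x^{[N]}=(x,x',\ldots,x^{(N)}),\qquad \dim(x/F)=\td(F\langle x\rangle/F).
$$

A {\it variation} of $x$ is a derivation $\delta:F_x\to\Omega$ that vanishes on $F$ and satisfies $\delta(f')=(\delta f)'$. Variations form a vector space over the constants, of dimension at most $\dim(x/F)$. Indeed, take a minimal relation $\sum a_i\delta_i=0$ over $\Omega$, with $a_1=1$. Differentiating gives $\sum a_i'\delta_i=0$, so all $a_i$ are constant. Thus variations that are independent over the constants are independent over $\Omega$.

The next lemma concerns a point whose trajectory has a square root singularity at a variable time. It says, roughly, that the trajectory determines the midpoint of its two branches, and that only certain variations can move the singularity.

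\begin{lem}\label{lem:branch}
Let $x\in\Omega^2$, with $D=\dim(x/F)<\infty$. Let $L\supset F$ be a differential field, let $g\in L$ be nonconstant, and let $c_1,\ldots,c_m$ be constants, with $c_1$ transcendental over $L$. Suppose that
$$
x=o+\eta\xi,\qquad o\in L[c_1,\ldots,c_m]^2,\quad \xi\in L^2,\quad |\xi|^2\ne0,
$$
where either $\eta^2=c_1-g$, or $\eta^2=(c_1-g)(g-c_2)$ with $c_2\ne c_1$. Then $o\in F_x^2$. Moreover, there is a linear space $\V_0$ of variations of $x$ such that, for every variation $\delta$:

\noindent
(i) If $\delta x$ is a nonzero constant multiple of $\xi/\eta$, then $\delta\notin\V_0$.

\noindent
(ii) If $|\delta x|^2$ is constant, then $\delta\in\V_0$.

\noindent
(iii) If $x=\tilde o+\tilde\eta\tilde\xi$, with $\tilde o,\tilde\xi\in F_x^2$, $\tilde\eta\in F_x$ and $\tilde o\ne o$, and if $\delta$ annihilates $\tilde o$, $\tilde\xi$ and $(\tilde\eta^2)'$, then $\delta\in\V_0$.
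\end{lem}
\begin{proof}
We adjoin some of the $c_i$ to $L$ and pass to the algebraic closure. In this way we may assume that $L$ is algebraically closed, that $c_1$ is still transcendental over $L$, and that every $c_i$ lies in the algebraic closure $M$ of $L(c_1)$. Then $F_x\subset M$.

\medskip\noindent{\it Expansion at the branch point.}
Let $\kappa$ be a copy of the field $L$, with isomorphism $f\mapsto\hat f$. Let $P$ be the algebraically closed field of Puiseux series in $\tau$ over $\kappa$, with derivation $d/d\tau$. Consider the assignment
$$
f\mapsto\sum_{j\ge0}\widehat{f^{(j)}}\,\frac{\tau^j}{j!}\quad(f\in L),\qquad c_1\mapsto\hat g .
$$
Nonzero elements of $L$ go to series of order $0$. The image of $c_1-g$ has order $1$, so it is transcendental over the image of $L$. We thus have a differential embedding of $L(c_1)$ in $P$. We extend it to $M$, and identify $M$ with its image. The $c_i$ become elements of $\kappa$. In the second case of the lemma, $g-c_2$ has constant term $c_1-c_2\ne0$. So in both cases
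\begin{equation}\label{expansion}
o,\xi\in\kappa[[\tau]]^2,\qquad \eta\in\tau^{1/2}\kappa[[\tau]],
\end{equation}
where $\eta$ has order $1/2$ and $|\xi|^2$ has order $0$. In particular, $o$ is the sum of the terms of $x$ with integer exponents.

Since $M$ is algebraically closed, $\Omega\otimes_MP$ is a differential domain. We may therefore enlarge $\Omega$ so that it contains $P$. This is harmless, since $\V_0$ can afterwards be intersected with the original space of variations. The field $\mathcal C$ of constants of $\Omega$ is linearly disjoint from $P$ over $\kappa$. So we may treat $\mathcal C$-linear combinations of elements of $P$ as Puiseux series over $\mathcal C$.

\medskip\noindent{\it A basis of variations.}
Let $a_1,\ldots,a_e\in\kappa$ be coefficients of the series $x$ that are algebraically independent over $\hat F$. Choose derivations $\theta_1,\ldots,\theta_e$ of $\kappa$ over $\hat F$ such that $(\theta_ia_j)$ is the identity matrix. Let $\theta_0$ be the derivation $\hat f\mapsto\widehat{f'}$. We let all of these act on $P$ coefficientwise, and put $\sigma=d/d\tau-\theta_0$. The derivations $\sigma,\theta_1,\ldots,\theta_e$ commute with $d/d\tau$ and annihilate the series of the elements of $F$. Hence they restrict to variations of $x$.

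The $\theta_i$ never lower the order of a series, while $\sigma$ lowers every nonzero order by exactly one. By \eqref{expansion}, $\sigma x$ has order $-1/2$ and the $\theta_ix$ have nonnegative order. Looking also at the coefficients $a_j$, we see that these $e+1$ variations are independent. So $e+1\le D$, and we may take $a_1,\ldots,a_e$ to be a maximal algebraically independent set of coefficients.

Put $E=F\langle x\rangle(o)$. The coefficients of its elements are algebraic over $\hat F(a_1,\ldots,a_e)$. So its residue field, for the valuation given by the order, has transcendence degree at most $e$ over $\hat F$. Choose a field $L_1\subset L$, finitely generated over $F$, such that the compositum $E_1=E\,L_1(c_1)$ is algebraic over $L_1(c_1)$. The residue field of $E_1$ contains $\hat L_1$. The transcendence degree of a residue field extension is at most that of the field extension, so
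$$
\td(E_1/F)-1=\td(L_1/F)\le e+\td(E_1/E).
$$
Therefore $D\le\td(E/F)\le e+1\le D$. This proves that $o\in F_x^2$, and that $\sigma,\theta_1,\ldots,\theta_e$ form a basis of the space of variations.

\medskip\noindent{\it The space $\V_0$.}
Let $\V_0$ be the span of $\theta_1,\ldots,\theta_e$. Then (i) holds because $\xi/\eta$ has negative order. Now let $\delta\notin\V_0$. The leading term of $\delta x$ is a nonzero multiple of $\tau^{-1/2}\hat\xi$. So $|\delta x|^2$ has order $-1$, which proves (ii).

Furthermore, $\delta$ annihilates no element of $F_x\setminus\{0\}$ of nonzero order. If $\delta f=0$, this applies to $f$ and to all its derivatives, and so $f\in\kappa[[\tau]]$. Under the assumptions of (iii), $\tilde o$, $\tilde\xi$ and $\tilde\eta^2$ would thus be power series. Since $x$ is not a power series, we would have $\tilde\eta\in\tau^{1/2}\kappa[[\tau]]$. Comparing with \eqref{expansion} gives $\tilde o=o$, a contradiction.
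\end{proof}

Our first application says that fixing a neighbor removes about half of the freedom of a vertex, or more. For $|u-v|^2\neq0$, let
$$
\omega(u,v)=\det(u-v,u'-v')/|u-v|^2
$$
denote the angular velocity of the segment $uv$.

\begin{lem}\label{lem:half}
Let $u,v\in\Omega^2$ be such that $|u-v|^2$ is a nonzero constant. Suppose that $\omega(u,v)\notin F_v$, and that $u$ lies on no line defined over $F_v$. Then, for every $\eps>0$ and all large $N$,
$$
\td(v^{[N]}/F\langle u\rangle)\le(\tfrac12+\eps)\td(v^{[N]}/F).
$$
\end{lem}
\begin{proof}
Let $u_1=u$, and let $u_2$ be an independent copy of $u$ over $F_v$. That is, we work in the differential domain $F_v\langle u\rangle\otimes_{F_v}F_v\langle u\rangle$. Put $a_i=u_i-v$ and $\omega_i=\omega(u_i,v)$, so that $a_i'=\omega_ia_i^\perp$. By independence, $\omega_1\ne\omega_2$. Parallel vectors of nonzero constant length have the same angular velocity, so $\det(a_1,a_2)\ne0$. Hence $g=|u_1-u_2|^2$ satisfies
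$$
g'=2(\omega_2-\omega_1)\det(a_1,a_2)\ne0 .
$$
Choose constants $\ell_i\ne0$ with $\ell_i^2=|a_i|^2$, and put $c_1=(\ell_1+\ell_2)^2$ and $c_2=(\ell_1-\ell_2)^2$. Then $c_1\ne c_2$. Heron's formula gives $v=o+\eta\xi$, where
$$
o=u_1+\frac{g+\ell_1^2-\ell_2^2}{2g}(u_2-u_1),\qquad
\xi=\frac{(u_2-u_1)^\perp}{2g},\qquad
\eta^2=(c_1-g)(g-c_2).
$$
So $v$ is algebraic over $L(c_1,c_2)$, where $L=F\langle u_1,u_2\rangle$.

Assume first that $\dim(v/F)$ is finite. For $U_i=u_i^{[N]}$, independence and subadditivity give
\begin{align*}
\td(F_v(U_1,U_2)/F)&=\td(F_v(U_1)/F)+\td(F_v(U_2)/F)-\dim(v/F),\\
\td(F(U_1,U_2)/F)&\le\td(F(U_1)/F)+\td(F(U_2)/F).
\end{align*}
Subtracting, and letting $N\to\infty$, we get
\begin{equation}\label{submod}
\dim(v/L)\ge2\dim(v/F\langle u\rangle)-\dim(v/F).
\end{equation}
Suppose that $\dim(v/L)>0$. Changing the sign of $\ell_2$ if necessary, we may assume that $c_1$ is transcendental over $L$. Lemma~\ref{lem:branch} then gives $o\in F_v^2$. But $u$ lies on the line through $o$ perpendicular to $v-o\ne0$, contrary to our assumption. So $\dim(v/L)=0$, and \eqref{submod} gives the result.

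Assume next that $\dim(v/F)$ is infinite, so that the differential transcendence degree $\Delta(v/F)$ is positive. Inequality \eqref{submod} holds for $\Delta$ in place of $\dim$, by the same subtraction with $U_i=u_i$. Since $\Delta(v/L)=0$, we get $\Delta(v/F\langle u\rangle)\le\frac12\Delta(v/F)$. The result follows, because $\td(v^{[N]}/E)=\Delta(v/E)N+O(1)$ over any differential field $E$; see~\cite[Chapter II]{Kol}.
\end{proof}

The second application concerns several blocks through one point. We call a tuple $(x,y_1,\ldots,y_r)$ over $\Omega$ a {\it joint} if each $y_j$ is of one of two types:
\begin{itemize}
\item a body $(o_j,\xi_j)$, where $|\xi_j|^2=1$ and $x=o_j+a_j\xi_j+b_j\xi_j^\perp$, with $a_j,b_j$ constant;
\item a rail $(o_j,\xi_j,g_j)$, where $|\xi_j|^2=1$, $g_j'\ne0$ and $x=o_j+\eta_j\xi_j$, with $c_j=\eta_j^2+g_j$ constant.
\end{itemize}
We also require that the rails have distinct centers, and that $W^+W^-\ne0$, where $W^\pm$ is the Wronskian of the elements $\xi_{j,1}\pm\ii\xi_{j,2}$ taken over the bodies. Once the types are fixed, these conditions are differential polynomial equations and inequations with integer coefficients. A point of $K^2$, together with $r$ independent blocks through it, is a joint.

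\begin{lem}\label{lem:joint}
For every joint and all large $N$,
$$
\sum_{j=1}^r\td(x^{[N]}/F\langle y_j\rangle)\le\td(x^{[N]}/F).
$$
\end{lem}
\begin{proof}
Put $L_j=F\langle y_j\rangle$ and $e_j=\dim(x/L_j)$. Then $e_j$ is the transcendence degree of $(a_j,b_j)$, or of $c_j$, over $L_j$. In particular $e_j\le2$, so we may assume that $\dim(x/F)$ is finite.

Choose a transcendence basis among these constants. The partial derivatives with respect to it extend to derivations of the algebraic closure of $L_j\langle x\rangle$ over $L_j$. They commute with $f\mapsto f'$, since the commutator is a derivation that vanishes on $L_j$ and on the basis. Their restrictions to $F_x$ span an $e_j$-dimensional space $\V_j$ of variations. For $\delta\in\V_j$, the vector $\delta x$ is a constant combination of $\xi_j$ and $\xi_j^\perp$ in the case of a body, and a constant multiple of $\xi_j/\eta_j$ in the case of a rail. It suffices to show that the sum of the $\V_j$ is direct.

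Let $\sum\delta_j=0$, with $\delta_j\in\V_j$. For every rail with $\delta_j\ne0$, the constant $c_j$ is transcendental over $L_j$. So Lemma~\ref{lem:branch} shows that $o_j$, and hence also $\eta_j$ and $\xi_j$, are defined over $F_x$. If there is such a rail, fix one and take its space $\V_0$. Its own term lies outside $\V_0$, by (i), and all the other terms lie in $\V_0$, by (ii) and (iii). This is impossible.

Only bodies remain, so $\sum(\alpha_j\xi_j+\beta_j\xi_j^\perp)=0$ with constants $\alpha_j,\beta_j$. Equivalently, $\sum(\alpha_j\pm\ii\beta_j)(\xi_{j,1}\pm\ii\xi_{j,2})=0$ for both signs. Since $W^\pm\ne0$, all $\alpha_j$ and $\beta_j$ vanish.
\end{proof}

\section{Polynomial partitioning for moving points}\label{sec:partition}
We use partitions of constant degree, as in Solymosi and Tao~\cite{ST} and Fox et al.~\cite{FPSSZ}. The passage to a generic point of an ultraproduct is in the spirit of Hrushovski~\cite{Hru}. The {\it cells} of a polynomial $f$ on $K^D$ are the semialgebraically connected components of $\{f\ne0\}$.

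\begin{thm}[{\bf Guth and Katz~\cite[Theorem 4.1]{GK}}]\label{gk}
For every multiset of $m$ points in $K^D$ and every integer $\rho\ge1$, there is a nonzero polynomial of degree at most $\rho$ that has $O_D(\rho^D)$ cells, each containing $O_D(m/\rho^D)$ of the points.
\end{thm}

The theorem is proved over $\R$, and its proof allows multiplicities. For fixed $m$, $D$ and $\rho$ it is a first-order statement, so it holds over every real closed field.

\begin{thm}[{\bf Barone and Basu~\cite[Theorem 1.1]{BB}}]\label{bb}
A variety in $K^D$ of dimension at most $e$, defined by polynomials of degree at most $b$, meets $O_{D,b}(\rho^e)$ cells of a polynomial of degree at most $\rho$.
\end{thm}

Let $T_1,T_2,\ldots$ be nonempty finite sets of tuples $(x,y_1,\ldots,y_r)$, where $x\in K^2$ and each $y_i$ is a vector over $K$ of fixed length. Fix a nonprincipal ultrafilter on the indices $j$. Limits and the words ``almost all'' refer to this ultrafilter. Let $F$ be the corresponding ultrapower of the differential field $K$. A differential polynomial $Q$ over $F$ is represented by differential polynomials $Q_j$ over $K$, of bounded order and degree. We call a sequence of subsets $S_j\subset T_j$ {\it large} if $\lim|S_j|/|T_j|>0$, and {\it negligible} otherwise.

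\begin{lem}\label{lem:generic}
There are a tuple $z=(x,y_1,\ldots,y_r)$ in a differential field extension of $F$, and large sequences $S^0,S^1,\ldots$, such that the following holds for every $Q$ of order at most $N$. If $Q(z)=0$, then $Q_j$ vanishes on $S^N_j$ for almost all $j$. If $Q(z)\ne0$, then the zeros of $Q_j$ in $S^N_j$ form a negligible sequence.
\end{lem}
\begin{proof}
Start with $S^{-1}=(T_j)$. The ring $R_N$ of differential polynomials of order at most $N$ is Noetherian. Among its ideals whose zero set in $S^{N-1}$ is large, choose a maximal one, $I_N$, and let $S^N$ be that zero set. By maximality, each polynomial outside $I_N$ has a negligible zero set in $S^N$. It follows that $I_N$ is prime, that $I_{N+1}\cap R_N=I_N$, and that $Q'\in I_{N+1}$ whenever $Q\in I_N$. So $\bigcup I_N$ is a prime differential ideal. Let $z$ be the image of the variables in the fraction field of the quotient.
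\end{proof}

We call $z$ a {\it generic tuple}. It satisfies every equation and inequation that holds on all the $T_j$. Note also that, if $x$ is algebraic over $F$, then the first entry takes only boundedly many values on $S_j^0$.

\begin{lem}\label{lem:cells}
For a generic tuple and a fixed $N$, put $D=\td(x^{[N]}/F)$ and $e_i=\td(x^{[N]}/F\langle y_i\rangle)$, and assume that $D\ge1$. Let $X_j$ be the set of first entries of the tuples of $T_j$. There is a constant $A\ge1$ such that, for every integer $\rho\ge1$ and almost all $j$, there are at most $A\rho^D$ disjoint subsets of $T_j$ with the following properties.

\noindent
(i) Their union contains at least $|T_j|/A$ tuples.

\noindent
(ii) Each of them involves at most $A|X_j|/\rho^D$ points of $X_j$.

\noindent
(iii) Each value of $y_i$ occurs in at most $A\rho^{e_i}$ of them.
\end{lem}
\begin{proof}
Let $w=w(x)$ consist of $D$ coordinates of $x^{[N]}$ that are algebraically independent over $F$. For each $i$, choose among them a transcendence basis $w_i$ of $w$ over $F\langle y_i\rangle$. It has at most $e_i$ elements. Each of the other coordinates of $w$ satisfies an algebraic equation whose coefficients are polynomials over $F$ in $w_i$, $y_i$ and the derivatives of $y_i$, and whose leading coefficient is nonzero at $z$.

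Let $N'\ge N$ bound the orders of these equations. Remove from $S^{N'}$ the zeros of the leading coefficients. The remaining sequence $S$ is large, and it does not depend on $\rho$. For the tuples of $S_j$ with a given value of $y_i$, the points $w$ lie in a constructible set of bounded complexity that has finite fibers over the coordinates $w_i$. Its Zariski closure has bounded degree and dimension at most $e_i$.

Apply Theorem~\ref{gk} to the multiset $w(X_j)$. The resulting polynomials $f_j$ define a nonzero polynomial $f$ over $F$, and $f(w)\ne0$ at the generic tuple. So $f_j(w)=0$ only on a negligible subset of $S$. Group the other tuples of $S_j$ by the cell that contains $w$. Then (i) and (ii) hold, and (iii) follows from Theorem~\ref{bb}.
\end{proof}

\section{Counting edges and rich points}\label{sec:count}

\begin{prop}\label{prop:edges}
Let $H$ be a graph on $n$ points of $K^2$, in which adjacent points are at constant distance. Suppose that no vertex $v$ has more than $s\ge1$ neighbors on a line, or more than $s$ neighbors in a body containing $v$. Then $H$ has $O_\eps(sn^{4/3+\eps})$ edges, for every $\eps>0$.
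\end{prop}
\begin{proof}
By discarding at most half of the edges, we may assume that $H$ is bipartite. Let $0<\eps<1/3$ and $\beta=2/3+\eps$, and put
$$
\psi(a,b)=(ab)^\beta+a^{5/4}+b^{5/4},\qquad \Phi(H)=\frac{|E(H)|}{s\,\psi(a,b)},
$$
where $a\le b$ are the sizes of the two classes. It suffices to show that $\Phi$ is bounded. If it is not, take graphs $H_j$, each with its own $s$, with $\Phi(H_j)\to\infty$. Passing to subgraphs, we may assume that no subgraph of $H_j$ has a larger value of $\Phi$. Let $T_j$ be the set of edges $(v,u)$ of $H_j$, with $v$ in the larger class. Then $b\to\infty$ and
\begin{equation}\label{degrees}
|T_j|/(sb)\to\infty .
\end{equation}

Let $(v,u)$ be a generic tuple. The point $v$ is not algebraic over $F$, since otherwise a large set of edges would have $O(a)$ elements. We next check the hypotheses of Lemma~\ref{lem:half}. Suppose that $\omega(u,v)\in F_v$. Then, on a large set of edges, $\omega$ takes $O(1)$ values for each $v$. Edges at $v$ with the same angular velocity lie in one body, so this contradicts \eqref{degrees}.

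Suppose that $u$ lies on a line over $F_v$. Up to exchanging coordinates, its equation is $Y_2-\lambda Y_1-\mu=0$. Take the product of these linear forms over all pairs of conjugates of $\lambda$ and $\mu$ over $F\langle v\rangle$, and clear denominators. Lemma~\ref{lem:generic} then shows that, on a large set of edges, $u$ lies on one of $O(1)$ lines over $K[\ii]$ that are determined by $v$. The points of $K^2$ on such a line are collinear, and we again contradict \eqref{degrees}.

We can therefore apply Lemma~\ref{lem:cells} with $D\ge1$ and $e=e_1\le(\frac12+\eps)D$. It gives at most $A\rho^D$ subgraphs, whose class sizes $a_c$, $b_c$ satisfy $b_c\le Ab/\rho^D$ and $\sum a_c\le A\rho^ea$. By concavity,
$$
\sum_c(a_cb_c)^\beta\le A^2\rho^{D(1-2\beta)+e\beta}(ab)^\beta\le A^2\rho^{-\eps/2}(ab)^\beta .
$$
Moreover, $\sum b_c^{5/4}\le A^3\rho^{-1/4}b^{5/4}$ and, as $a\le b$,
$$
\sum_c a_c^{5/4}\le A\rho^Da^{5/4}\le A\rho^Db^{-1/12}(ab)^\beta .
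$$
The subgraphs contain at least $|T_j|/A$ edges in total, and each has at most $\Phi(H_j)s\,\psi(a_c,b_c)$ edges. Hence
$$
1/A\le A^2\rho^{-\eps/2}+A^3\rho^{-1/4}+A\rho^Db^{-1/12}.
$$
This fails if we first take $\rho$ large, and then $j$.
\end{proof}

\begin{prop}\label{prop:rich}
Let $r\ge3$ and $r/(r-1)<\gamma\le2$. Given $m$ blocks, let $\deg x$ be the number of them that contain $x$. Then
$$
\sum_{x\in K^2}\max\{\deg x-J_r+1,\,0\}=O_{r,\gamma}(m^\gamma).
$$
\end{prop}
\begin{proof}
We first show that there are $O(m^\gamma)$ points of degree at least $J_r$. Fix a defining tuple for each block. By Lemma~\ref{lem:indep}, we can extend each of these points to one joint $(x,y_1,\ldots,y_r)$. At the cost of a factor $2^r$, the sequence of types is the same for all these joints.

For a set $T$ of such joints, with distinct points $x$, let $m_i$ be the number of values of $y_i$, and put $\Phi(T)=|T|/(m_1\cdots m_r)^{\gamma/r}$. It suffices to bound $\Phi$. Suppose that $\Phi(T_j)\to\infty$, and assume as before that no subset of $T_j$ has a larger value. A generic tuple is a joint. Its point $x$ is not algebraic over $F$, since the points of $T_j$ are distinct and $|T_j|\to\infty$.

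By Lemma~\ref{lem:joint}, we can apply Lemma~\ref{lem:cells} with $D\ge1$ and $\sum e_i\le D$. Let $T^c$ be the resulting subsets of $T=T_j$, and let $m_{i,c}$ be the number of values of $y_i$ in $T^c$. By maximality and H\"older's inequality,
$$
\sum_c|T^c|^{1/\gamma}\le\Phi(T)^{1/\gamma}\prod_{i=1}^r\Big(\sum_cm_{i,c}\Big)^{1/r}\le A\rho^{D/r}|T|^{1/\gamma}.
$$
Since $|T^c|\le A|T|/\rho^D$, we obtain
$$
|T|/A\le\sum_c|T^c|\le A^2\rho^{D(1/r+1/\gamma-1)}|T| .
$$
The exponent of $\rho$ is negative, so this fails for large $\rho$.

Now let $2J_r\le k\le m$, and keep each block independently with probability $2J_r/k$. A point of degree at least $k$ keeps at least $J_r$ of its blocks with probability at least $1/2$. The number $m'$ of kept blocks satisfies ${\mathbb E}(m')^\gamma\le({\mathbb E}(m')^2)^{\gamma/2}=O((m/k)^\gamma)$. So there are $O((m/k)^\gamma)$ points of degree at least $k$. The same bound holds for $J_r\le k<2J_r$ by the first part. Summing over $k\ge J_r$ completes the proof.
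\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proofmain}
We prove (b) and then (a), each by induction on $n$. In (b) we take $\eps=1/12$, and in (a) we take any $0<\eps\le1/12$. In both cases we show that at most $Cn^\alpha$ edges are left uncovered, where $\alpha=4/3+2\eps$ and $C$ is large enough. The implied constants below do not depend on $C$. We may assume that $n$ is large. A rigid framework is itself a part, so we may also fix a motion and regard the vertices as points of $K^2$. Let $|B|$ denote the number of vertices in a block $B$.

\paragraph{A body with more than half of the vertices.}
Suppose that a body contains $n_1>n/2$ vertices. Since some distance is not constant, $n_2=n-n_1$ is positive. By Lemma~\ref{lem:blocks}(b), at most $n_2$ edges have exactly one end in the body. Apply the induction hypothesis to the vertices inside the body and, separately, to those outside it. At most $Cn_1^\alpha+Cn_2^\alpha+n_2$ edges are left uncovered. This is at most $Cn^\alpha$ for large $C$, because
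$$
n^\alpha-n_1^\alpha-n_2^\alpha\ge n_2(n^{\alpha-1}-n_2^{\alpha-1})\ge(1-2^{1-\alpha})n_2 .
$$
From now on, we assume that every body has at most $n/2$ vertices.

\paragraph{Large blocks.}
Put $s=n^\eps$. For $q\ge s$, let $\B_q$ be the set of blocks $B$ with $|B^*|>q$.

\begin{clm}\label{clm:linear}
We have $\sum_{|B|>s}|B|=O(n)$. Consequently, for $q\ge s$,
$$
\sum_{B\in\B_q}|B^*|=O(n)\qquad\text{and}\qquad|\B_q|=O(n/q).
$$
\end{clm}
\begin{proof}
Let $I$ be the first sum, and let $m$ be its number of terms. Then $m\le I/s$, and $m\le n^3$ by Lemma~\ref{lem:blocks}(a). Proposition~\ref{prop:rich}, with $\gamma=1+\eps/4$ and $r$ large, gives
$$
I\le J_rn+O(m^{1+\eps/4})\le J_rn+O(n^{-\eps/4}I).
$$
As $n$ is large, $I\le2J_rn$.
\end{proof}

\begin{clm}\label{clm:cover}
For $q\ge s$, all but $O(n^\alpha+qn)$ edges join a vertex of $B$ to a vertex of $B^*$, for some $B$ with $B,B^*\in\B_q$.
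\end{clm}
\begin{proof}
As long as some vertex $v$ has more than $s$ neighbors on a line, or in a body containing $v$, delete the corresponding edges. By Proposition~\ref{prop:edges}, $O(n^\alpha)$ edges remain at the end. By Lemma~\ref{lem:blocks}(c), each deleted edge joins $B$ to $B^*$ for some $B$ with $|B|>s$. If $\min\{|B|,|B^*|\}\le q$, this pair accounts for at most $q\max\{|B|,|B^*|\}$ edges. By Claim~\ref{clm:linear}, these numbers add up to $O(qn)$.
\end{proof}

We will let each vertex {\it select} some of the blocks of $\B_q$ that contain it, and {\it decline} the others. Each pair $\{B,B^*\}$ then defines a subframework, which we call its {\it piece}. It consists of the vertices that selected $B$ or $B^*$, and of the edges that join a vertex that selected $B$ to a vertex that selected $B^*$. When a vertex declines $B$, we lose at most $|B^*|$ of the edges covered in Claim~\ref{clm:cover}.

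The piece of a pair of rails is a cross of the original framework. Indeed, the unit vector $\xi$ has a constant term $\xi(0)$, which is a real unit vector. Setting $t=0$ shows that the two classes lie on lines with directions $\xi(0)$ and $\xi(0)^\perp$. The piece of a body need not be rigid, since it may have other motions, so it has to be decomposed further.

\paragraph{Disjoint parts.}
To prove (b), take $q=n^{1/2}$, and let each vertex select one block, if it has any. A vertex declines $B$ only if it also lies in another block of $\B_q$. So $B$ is declined at most $2|\B_q|=O(n^{1/2})$ times. By the two claims, the pieces cover all but $O(n^{3/2})$ edges.

The pieces are vertex-disjoint. We apply the induction hypothesis to the pieces of the bodies. Their sizes $n_i$ are at most $n/2$, so the number of uncovered edges is at most
$$
C\sum n_i^{3/2}+O(n^{3/2})\le2^{-1/2}Cn^{3/2}+O(n^{3/2})\le Cn^{3/2}.
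$$
This proves (b), with an absolute constant $C=C_0$.

\paragraph{At most two parts at each vertex.}
To prove (a), take $q=n^{1/3}$. Call a body {\it huge} if it has more than $n^{2/3}$ vertices. There are $O(n^{1/3})$ huge bodies. A vertex that lies in a huge body selects one such body, and nothing else. Every other vertex selects the two blocks of $\B_q$ through it with the largest values of $|B^*|$, or all of them if there are fewer than two.

A vertex of the first kind declines $B$ only if it lies in a huge body other than $B$. Each block contains $O(n^{1/3})$ such vertices. By Claim~\ref{clm:linear}, they cause a loss of $O(n^{4/3})$ edges.

For vertices of the second kind, let $Q$ range over $q,2q,4q,\ldots$. A vertex that declines a block with $Q<|B^*|\le2Q$ has selected two other blocks of $\B_Q$. Proposition~\ref{prop:rich}, applied to $\B_Q$ with $r=3$, shows that this happens $O((n/Q)^{3/2+\eps})$ times. The total loss is
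$$
\sum_QO\left(Q\,(n/Q)^{3/2+\eps}\right)=O(n^{4/3+\eps}).
$$
So the pieces cover all but $O(n^\alpha)$ edges.

We apply (b) to the pieces of the bodies that are not huge. Their sizes are at most $n^{2/3}$ and add up to at most $2n$, so we lose at most $2C_0n^{4/3}$ edges. Each vertex is still used at most twice. The piece of a huge body is vertex-disjoint from all other pieces, and we apply the induction hypothesis to it. The total number of uncovered edges is then at most
$$
2^{1-\alpha}Cn^\alpha+O(n^\alpha)\le Cn^\alpha .
$$
Since $\eps$ was arbitrary, this proves (a). \hfill$\qed$

\begin{proof}[Proof of Corollary~\ref{cor:large}]
The parts in Theorem~\ref{main}(a) have at most $2n$ vertices and at least $\frac12dn-C_\eps n^{4/3+\eps}$ edges in total. So one of them has average degree at least $\frac12d-C_\eps n^{1/3+\eps}$, if this is positive. In the same way, (b) gives the bound $d-2C_0n^{1/2}$. A cross has maximum degree at most $s$, so a part of average degree greater than $s$ is rigid.
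\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{sec:products}
We use Cartesian products, extending the hypercube construction of~\cite{RS}. Identify $\R^2$ with $\C$.

\begin{clm}\label{clm:product}
Let $k,s\ge2$. Suppose that each of $(G_1,\p)$ and $(G_2,\q)$ has at most $s$ vertices on any line and no rigid subframework with more than $k$ vertices. Then, for generic $\zeta\in\C$, the same holds for the Cartesian product of $G_1$ and $G_2$, embedded by $(u,v)\mapsto\p(u)+\zeta\q(v)$.
\end{clm}
\begin{proof}
For generic $\zeta$ the map is injective, and three vertices are collinear only if they are collinear for every $\zeta$. For such a triple, the ratio of two difference vectors is a rational function of $\zeta$ with only real values. So it is a real constant, different from $0$ and $1$. It follows that, in each factor, the three projections are either all equal, or distinct and collinear. Hence a collinear set projects injectively to a collinear set in one of the factors, and has at most $s$ elements.

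Replacing $\zeta$ by $e^{\ii t}\zeta$ preserves all edge lengths. For small $t\neq0$, it changes the distance between any two vertices that differ in both coordinates. So any two vertices of a rigid subframework agree in some coordinate. The subframework therefore lies in a single copy of one factor, and has at most $k$ vertices.
\end{proof}

For (a), take the product of $r$ copies of $K_k$, each embedded with no three vertices collinear. For (b), take the product of $r$ copies of $K_{k,k}$, embedded at the points $(\sqrt j,0)$ and $(0,\sqrt j)$, for $1\le j\le k$. Dixon's motion of this factor changes the distance between any two vertices of the same class. So it has no rigid subframework with three or more vertices. Claim~\ref{clm:product} now gives both statements. \hfill$\qed$

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
Every part has maximum degree at most $q$. Theorem~\ref{main} therefore gives
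$$
{\rm ex}(n,k,s)\le\min\left\{qn+O(n^{4/3+\eps/2}),\ \tfrac12qn+O(n^{3/2})\right\}.
$$
For the lower bounds, use Theorem~\ref{main2}(a) if $q=k$, and Theorem~\ref{main2}(b) if $q=s$, with parameter $q$. Take $r=2$ in the first range and $r=1$ in the second. The resulting framework has $o(n)$ vertices and degree $(r+o(1))q$. Take as many disjoint copies of it as possible, and add isolated vertices. After generic translations of the components, a line that meets two of them contains only two vertices.
\end{proof}

\end{document}
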